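\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ot}{\otimes}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\inv}{^{-1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\V}{{\mathbb V}}

\title{Varieties with $\chi=1$ and simple Albanese variety}
\author{Claude}
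\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $X$ be a complex variety of dimension $\ge 3$ and of maximal Albanese dimension, with $\chi(\omega_X)=1$ and simple Albanese variety $A$. We prove that at most one nontrivial line bundle of $\Pic^0(X)$ has nonzero $H^1$, and that the involution $-1$ of $A$ lifts birationally to $X$, apart from exceptions of Albanese degree $2$ or $3$. When $A$ has Picard number one, the exceptions form two explicit families.
\smallskip

\noindent 2020 Mathematics Subject Classification: 14J40, 14K12.
\end{abstract}
\maketitle

\section{Introduction}
A variety $X$ of general type whose Albanese map is generically finite and whose Albanese variety is simple has $\chi(\omega_X)\ge 1$. The case of equality is understood when the Albanese map is not surjective. For surfaces this is contained in the classification of the cases $p_g=q=4$, by Beauville \cite{Be}, and $p_g=q=3$, by Hacon and Pardini \cite{HP} and by Pirola \cite{Pi}. In any dimension $X$ is then birational to a theta divisor (\cite{BLNP}, \cite{LP}).

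Much less is known when the Albanese map is surjective. In dimension $2$ these are surfaces with $p_g=q=2$, for which we refer to \cite{CH}, \cite{AC} and \cite{DJZ}. In higher dimension the class contains, by a theorem of Zhang \cite{Zh}, all the varieties of general type with surjective generically finite Albanese map, simple Albanese variety and non-birational bicanonical map.

Here we study the surjective case in dimension $\ge 3$ (cf. Theorem \ref{main}). We show that the locus
$$V^1(X):=\{P\in \Pic^0(X)\mid h^1(X,P)>0\}$$
has at most one point $P$ besides the origin. If there is no such point, or if $P$ has order $2$, then $X$ is symmetric, just as a theta divisor is. If $P$ has order $>2$, then the Albanese map has degree at most $3$, and for Picard number one we give equations for $X$. This falls short of a complete classification: we do not list the symmetric varieties, and we do not settle the case of surfaces.

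As in \cite{HP}, we control $V^1(X)$ by means of generic vanishing, the Castelnuovo--de Franchis Theorem and the semipositivity of direct images. Our description of the direct image of $\omega_X$ extends the one given for surfaces by Chen and Hacon \cite{CH}. The new ingredient is Lemma \ref{parity}. The Fourier--Mukai transform of $\omega_X$ has rank one, and for this reason the involution $-1$ acts as transposition on bilinear forms and on first order bidifferential operators. We apply this to $\Tr(xx')$ and $\Tr(x\,dx')$, which together determine the monodromy of the Albanese map.
\bigskip

\paragraph{{\bf Notation and conventions}} Varieties are complex and projective. A line bundle $P\in \Pic^0(X)$ carries its flat unitary connection. Conjugation identifies $H^i(X,P)$ with $H^0(\Omega^i_X\ot P\inv)$, compatibly with products. If $B$ is an abelian variety of dimension $n$, with dual $\hat B$ and Poincar\'e bundle $\Po$, we write $\Phi$ for the Fourier--Mukai functor with kernel $\Po$, and $\Psi$ for the functor in the opposite direction with kernel $\Po\inv$. Thus $\Psi\Phi=[-n]$ (cf. \cite{Mu}). For $L$ ample, $K(L)$ is the kernel of $\phi_L\colon B\to\hat B$.

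We often use two elementary properties of a simple abelian variety $B$:
\begin{itemize}
\item[(S1)] a nonzero holomorphic $1$-form of $B$ restricts to a nonzero form on every subvariety of positive dimension;
\item[(S2)] a nonzero effective divisor is ample. Since a sum of two ample divisors is base point free, all the members of a complete linear system with base points are integral.
\end{itemize}

\section{The structure theorem}
The following is in force from now on:
\begin{assu}\label{ass}
$X$ is a smooth variety of dimension $n\ge 3$ with $\chi(\omega_X)=1$. The Albanese map $a\colon X\to A$ is generically finite onto its image and $A$ is simple.
\end{assu}

Theta divisors of simple principally polarized abelian varieties give examples. So do the double covers of such abelian varieties branched on a smooth member of $|2\Theta|$. All of these are symmetric. Here are two examples that are not. In both, $B$ is a simple abelian variety of dimension $n$ and $L$ is an ample line bundle on $B$.
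\medskip

\noindent{\bf Example 1.} Let $h^0(L)=2$. Choose a basis $\theta_0,\theta_1$ such that $K(L)$ acts on $t=\theta_1/\theta_0$ by $t\mapsto \pm t^{\pm1}$. Let $E$ be the elliptic curve $z^2=t^4-1$ and let $\tau=dt/z$. The group $K(L)$ acts on $\tau^2$ by a character of order $2$, which we regard as a point of $\Pic^0(B/K(L))$. Choose a square root $P$ of this point, let $B'\to B$ be the double cover on which $P$ becomes trivial, and let $G$ be the kernel of $B'\to B/K(L)$. Then $|G|=8$ and $P$ is a character of $G$ of order $4$. The action of $G$ on the $t$-line lifts uniquely to an action on $E$ that multiplies $\tau$ by $P$. We set
$$Y:=\{\theta_1=t\,\theta_0\}\subset B'\times E.$$
For $n=2$ one obtains in this way surfaces with $K^2=6$ and Albanese degree $2$; such surfaces are studied in \cite{PP}.
\medskip

\noindent{\bf Example 2.} Let $h^0(L)=3$, let $\theta_0,\theta_1,\theta_2$ be a canonical basis, and set $B':=B$, $G:=K(L)$. Let $E$ be the cubic $x_0^2x_1+x_1^2x_2+x_2^2x_0=0$ in the dual plane. The group $G$ preserves $E$ and acts on $H^0(\omega_E)$ by a character of order $3$. We set
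$$Y:=\{x_0\theta_0+x_1\theta_1+x_2\theta_2=0\}\subset B'\times E.$$
For $n=2$ this construction is due to Alessandro and Catanese \cite{AC}.
\medskip

In both cases $X$ is a desingularization of the free quotient $Y/G$. We check that it satisfies Assumption \ref{ass}. The divisor $Y$ is ample with $h^0(\OO(Y))=|G|$, and it is integral by Lemma \ref{theta} below. By Theorem \ref{known}, iii), a desingularization of $Y$ has $0<\chi(\omega)\le |G|$. This number is divisible by $|G|$, so $\chi(\omega_X)=1$ and $Y$ has rational singularities. Kodaira vanishing gives $H^i(Y,Q)=H^i(B'\times E,Q)$ for $i\le 1$ and $Q\in\Pic^0(B')$. Hence $A=B/K(L)$, and $V^1(X)$ contains a point of order $4$ in Example 1 and of order $3$ in Example 2.

Our main result is the following:

\begin{thm}\label{main}
Let $X$ be as in Assumption \ref{ass}. Then $V^1(X)$ contains at most one point $P\ne\OO_X$, and for such a point $h^1(P)=1$. The possibilities are:
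\begin{itemize}
\item[i)] $V^1(X)=\{\OO_X\}$, or $P$ has order $2$. For a suitable choice of the origin of $A$, there is a birational involution $\iota$ of $X$ with $a\circ \iota=-a$.
\item[ii)] $P$ has order $3$, $4$ or $6$, and there is no such involution. The map $a$ is surjective of degree $d=2$ or $3$, and $\hat A$ has a polarization of type $(1,\dots,1,d)$.
\end{itemize}
In case ii), if $A$ has Picard number one then $X$ is birational to a variety of Example 1 or of Example 2.
\end{thm}

We first note two consequences.

\begin{cor}
For every isogeny $A'\to A$ one has $q(X\times_AA')\le n+1$.
\end{cor}
\begin{proof}
This irregularity is the sum of the numbers $h^1(X,P)$ over a finite subgroup of $\Pic^0(X)$. Either $q(X)=n$, or $X$ is birational to a theta divisor, in which case $q(X)=n+1$ and $V^1(X)=\{\OO_X\}$.
\end{proof}

\begin{cor}
If $a$ is surjective of degree $\ge 4$, then its branch divisor is symmetric and $X$ is birational to a double cover of a regular variety.
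\end{cor}
\begin{proof}
We are in case i), and $\iota$ acts as $-1$ on $H^0(\Omega^1_X)$.
\end{proof}

We now turn to the proof, starting with the results that we quote.

\begin{thm}\label{known}
\begin{itemize}
\item[i)] Let $Y$ be smooth, with a morphism to a simple abelian variety $B$ that is generically finite onto its image. For $i<\dim Y$ one has $H^i(Y,Q)=0$ for all $Q\in \hat B$ outside a finite set of torsion points.
\item[ii)] For $P\in\hat A$, the analytic stalks at $P$ of the cohomology sheaves of $\Phi(Ra_*\OO_X)$ are computed by the complex of trivial bundles on $H^1(\OO_X)$ whose fibre at $w$ is $(H^\bullet(X,P),\wedge w)$.
\item[iii)] Let $D$ be an integral ample divisor on an abelian variety $B$ and let $\nu\colon F\to D$ be a desingularization. There is an exact sequence
$$0\to\OO_B\to \OO_B(D)\ot\adj(D)\to \nu_*\omega_F\to 0,$$
where $\adj(D)$ is an ideal. One has $0<\chi(\omega_F)\le h^0(D)$. If $\chi(\omega_F)=h^0(D)$, then $D$ is normal with rational singularities.
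\item[iv)] If $a$ is not surjective, then it is birational onto a theta divisor.
\item[v)] Let $\psi\colon Y\to C$ be a fibration of a smooth variety onto a curve and let $Q\in\Pic^0(Y)$. The sheaves $R^i\psi_*(\omega_Y\ot Q)$ are locally free. If $Q$ is torsion, then $\deg\psi_*(\omega_{Y/C}\ot Q)\ge 0$. If this degree is $0$, then the Kodaira--Spencer class of a smooth fibre $F$ annihilates $H^0(\omega_F\ot Q)$.
\end{itemize}
\end{thm}
\begin{proof}
For i) see \cite{GL1}, \cite{GL2}, \cite{Si} and Remark 1.6 of \cite{EL}. Statement ii) is Theorem 3.2 of \cite{GL2}. The sequence in iii), the positivity of $\chi(\omega_F)$ and the fact that $\adj(D)$ is trivial exactly when $D$ is normal with rational singularities are in \cite{EL}. Since $\chi(\omega_F)=h^0(\OO_B(D)\ot \adj(D)\ot Q)$ for general $Q$, the rest of iii) follows. Statement iv) is Proposition 3.1 of \cite{BLNP}. The first part of v) is in \cite{Ko}, 10.15. The second follows, after a cyclic cover, from the curvature formula for Hodge bundles (\cite{Gr}, \cite{Fu}).
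\end{proof}

If $X$ is birational to a theta divisor, then $V^1(X)=\{\OO_X\}$ by iii) and we are in case i) of Theorem \ref{main}. So from now on $a$ is surjective, of degree $d\ge 2$. We set $V:=H^0(\Omega^1_A)=H^0(\Omega^1_X)$ and fix a generator $\rho$ of $\wedge^nV$. By Grauert--Riemenschneider vanishing and duality,
$$a_*\omega_X=\OO_A\rho\oplus\F,\qquad Ra_*\OO_X=\OO_A\oplus\E^\bullet,$$
where $\F$ is torsion free and $\E^\bullet$ is its derived dual. The sheaf $\E:=\mathcal H^0(\E^\bullet)$ consists of the functions of trace zero, and it pairs with $\F$ by $(x,s)\mapsto \Tr(xs/\rho)$. Where $a$ is finite \'etale, the locally constant functions of trace zero form a local system $\V\subset\E$.

\begin{lem}\label{depth}
Let $\K$ be a bounded coherent complex on an abelian variety of dimension $n$ and let $k\ge1$. Assume that $H^i(\K\ot Q)=0$ for all $Q$ if $i\notin[k,n]$, and for all but finitely many $Q$ if $i\ne n$. Then $\Phi(\K)[n]$ is a torsion free sheaf, locally free outside a finite set, and its Betti numbers at $Q$ are the numbers $h^{n-i}(\K\ot Q)$. It is reflexive if $k\ge2$.
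\end{lem}
\begin{proof}
At $Q$, the complex $\Phi(\K)$ is represented by a minimal free complex with terms of ranks $h^i(\K\ot Q)$. Its length is $\le n-k$ and its cohomology in degrees $<n$ has finite length. By the acyclicity lemma it is a resolution of a module of depth $\ge k$.
\end{proof}

\begin{prop}\label{transform}
One has $\E^\bullet=\Psi(L\ot I_Z)$, where $L$ is an ample line bundle on $\hat A$ and $Z$ is a finite scheme with support $V^1(X)\setminus\{\OO_X\}$. Moreover:
\begin{itemize}
\item[i)] $h^0(L)=d-1+\operatorname{length}Z$;
\item[ii)] if $Q\notin Z$, then $H^i(X,Q)=H^i(A,Q)$ for $i<n$;
\item[iii)] at $P\in Z$ one has $I_Z=\m_P^k$ for some $k\ge1$. If $k=1$, then $h^1(P)=1$ and $H^i(X,P)=H^1(X,P)\wedge H^{i-1}(\OO_A)$. If $k\ge 2$, then $H^1(X,P)\ot H^1(\OO_A)\to H^2(X,P)$ is not injective;
\item[iv)] $\V$ is irreducible, so there is no field strictly between $\C(A)$ and $\C(X)$.
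\end{itemize}
\end{prop}
\begin{proof}
Since $a$ is the Albanese map, $H^0(\E^\bullet\ot Q)=0$ for all $Q$ and $H^1(\E^\bullet)=0$. By Lemma \ref{depth}, $\Phi(\E^\bullet)[n]$ is torsion free of rank $\chi(\omega_X)=1$, so it equals $L\ot I_Z$ with $Z$ finite. Its projective dimension is $n-1$ on $Z$ and $0$ elsewhere. This determines the support of $Z$ and proves ii). Since $\E$ has positive rank, a general twist of $L$ has sections, so $L$ is ample. Statement i) follows by comparing ranks.

Let $P\in Z$ and let $S$ be the ring of polynomial functions on $H^1(\OO_X)$. By Theorem \ref{known}, ii), the complex $H^\bullet(X,P)\ot S$ is a linear resolution of a homogeneous ideal of finite colength. Such an ideal is a power $\m^k$. For $k=1$ the resolution is the Koszul complex. For $k\ge2$, the transpose of its last map presents the dual of $S/\m^k$, which is nonzero in at least two consecutive degrees. This gives iii).

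An endomorphism of $\V$ is induced by a linear combination of components of $X\times_AX$, which acts on $\F$ by pull-back and trace. Since $\operatorname{End}\F=\operatorname{End}(L\ot I_Z)=\C$, we get iv).
\end{proof}

By a \emph{twisted form} of type $P\in Z$ we mean a section of $\Omega^1_X\ot P\inv$. The points of $Z$ are torsion, so twisted forms become ordinary $1$-forms on a connected abelian \'etale cover $X'\to X$.

\begin{prop}\label{reduced}
The scheme $Z$ is reduced, and $\tau\wedge\tau'=0$ for any two twisted forms.
\end{prop}
\begin{proof}
Let $\tau,\tau'$ be of types $P,P'$ with $\tau\wedge\tau'\ne0$. We claim that $\tau\wedge\tau'\wedge v\neq 0$ for $0\ne v\in V$. Otherwise $v=\varphi\tau+\varphi'\tau'$ on $X'$, where the rational functions $\varphi,\varphi'$ are eigenvectors for the Galois group $G$. Resolve the map $(\varphi,\varphi')$ and let $D$ be a general fibre of its Stein factorization. Then $\dim D\ge n-2>0$. The space of holomorphic $1$-forms vanishing on $D$ does not depend on $D$, so it is $G$-stable. It contains $v-\varphi(D)\tau-\varphi'(D)\tau'$, hence also its invariant part $v$. This contradicts (S1).

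Let $\Sigma\subset Z$ be the set of points with $k\ge 2$. If $P\ot P'\notin\Sigma$, then Proposition \ref{transform} shows that $\tau\wedge\tau'$ is either a decomposable element of $\wedge^2V$ or of the form $v\wedge\tau''$. Both cases contradict the claim. Thus
\begin{equation}\label{sum}
\tau\wedge\tau'\ne0\quad\Longrightarrow\quad P\ot P'\in\Sigma.
\end{equation}

Let $P\in\Sigma$ and let $\tau_i$ be a basis of the forms of type $P$. There is a nontrivial relation $\sum\tau_i\wedge v_i=0$ with $v_i\in V$. Suppose that $\tau_i=\varphi_i\tau_1$ for all $i$. By the Castelnuovo--de Franchis Theorem the $\tau_i$ come from a fibration of $X'$ onto a curve, and $\sum\varphi_i(c)v_i$ vanishes on the fibre over a general point $c$. By (S1) this form is zero. As the $\varphi_i$ are linearly independent, all the $v_i$ vanish, a contradiction.

So the forms of type $P\in\Sigma$ are not all proportional. By \eqref{sum}, $\Sigma$ is closed under tensor product. It consists of torsion points and does not contain $\OO_X$, hence it is empty. The second assertion now follows from \eqref{sum}.
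\end{proof}

\begin{prop}\label{onepoint}
The scheme $Z$ has at most one point.
\end{prop}
\begin{proof}
Assume that $Z$ has $g\ge2$ points. By Proposition \ref{reduced} and the Castelnuovo--de Franchis Theorem, all the twisted forms come from an equivariant fibration of $X'$ onto a curve. By (S1) this curve has no invariant $1$-form, so we get a fibration $X\to\PP^1$. Let $F$ be its general fibre. The kernel of $\hat A\to\Pic^0(F)$ is finite and contains $Z$. We now let $A'\to A$ be the isogeny associated with this kernel, $G$ its Galois group, and $a'\colon X'\to A'$ the base change of $a$.

We obtain a fibration $\psi\colon X'\to C$ with general fibre $F$. The group $G$ acts faithfully on $C$ with quotient $\PP^1$, the curve $C$ has genus $g$, and $\Pic^0(A')\to\Pic^0(F)$ is injective. Let $\Theta\subset A'\times C$ be the image of $X'$. It is not birational to $A'$, since it dominates $C$. Proposition \ref{transform}, iv), applied to $\Theta/G$, shows that $X'\to\Theta$ is birational.

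Write $F_c$ for the fibres of $\psi$ and $D_c=a'_*F_c$ for those of $\Theta$. The map $c\mapsto \OO(D_c)$ is equivariant and $G$ acts on its target by translations. Since $C/G=\PP^1$, this map is constant. So all the $D_c$ lie in one linear system $|D|$, and $G\subset K(D)$.

Define $\I_c$ by the triangle $\I_c\to\OO_{A'}\to Ra'_*\OO_{F_c}$. By Theorem \ref{known}, v) and duality, $h^i(F_c,Q)$ is independent of $c$. The map $H^1(\OO_{A'})\to H^1(\OO_{F_c})$ is injective by (S1). Hence $\I_c$ satisfies the hypotheses of Lemma \ref{depth} with $k=2$, and $\Phi(\I_c)[n]$ is reflexive of rank $\chi_F:=\chi(\omega_F)>0$.

Let $m_1,\dots,m_s$ be the branching orders of $C\to\PP^1$, let $m$ be their least common multiple, and set $\delta:=\sum(1-1/m_i)-2$. Then $2g-2=|G|\delta$. A group of order $m_i$ acts freely on some fibre of $\psi$, so $m$ divides $\chi_F$ and $\chi_F\delta$ is a positive integer. For a general torsion point $Q\in\Pic^0(A')$ the higher direct images of $\omega_{X'}\ot Q$ vanish, and
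$$|G|=\chi(\omega_{X'})=\deg\psi_*(\omega_{X'/C}\ot Q)+\chi_F(g-1).$$
Therefore $\chi_F\delta\le 2$, with equality exactly when the degree is zero.
\smallskip

\emph{Case $\chi_F\delta=2$.} Fix a general $c$ and a local coordinate $t$ at $c$, and write $F=F_c$. Consider the sequence
$$0\to\Omega_F^{n-2}\ot Q\to\Omega^{n-1}_{X'}|_F\ot Q\to\omega_F\ot Q\to0.$$
For general torsion $Q$ it is exact on global sections, by Theorem \ref{known}, v). By semicontinuity and Theorem \ref{known}, i), for all $Q$ outside a finite set every $\sigma\in H^0(\omega_F\ot Q)$ has a unique lift $\tilde\sigma$. For $v\in V$, the equation $v\wedge\tilde\sigma=dt\wedge\widetilde{T_v\sigma}$ defines an endomorphism $T_v$ of the bundle with fibres $H^0(\omega_F\ot Q)$.

By reflexivity, the transpose of $T_v$ extends to $\Phi(\I_c)[n]$. The derived dual of $\I_c$ is the torsion free sheaf $\OO(D_c)\ot\adj(D_c)$, which has rank one. So $\operatorname{End}\I_c=\C$ and $T_v$ is a scalar, say $v(\xi)$ for a constant vector field $\xi$. The relations $v\wedge\tilde\sigma=v(\xi)\,dt\wedge\tilde\sigma$ give $dt(\xi)=1$ along $F$. Thus $D_c$ moves to first order by translation along $\xi\neq0$. This is impossible, because $D$ is ample and $\OO(D_c)$ is constant.
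\smallskip

\emph{Case $\chi_F\delta=1$.} Here $\chi_F=m$, $\delta=1/m$ and $|G|=2m(g-1)$. Since $G$ is abelian, $m$ is the least common multiple of any $s-1$ of the $m_i$. The only solutions of $\delta=1/m$ with this property are
$$(m_i)=(2,2,2,2,2),\quad(4,4,4),\quad(2,6,6).$$
In each case some point $c$ has a stabilizer $H$ of order $m$. The complex $\I_c$ is the pull-back of the analogous complex $\bar\I$ attached to $F_c/H\to A'/H$. By Lemma \ref{depth}, $\Phi(\bar\I)[n]$ is reflexive of rank one, hence a line bundle. As $\bar\I$ has generic rank one in degree $0$, this line bundle is a principal polarization, and so is $\bar\I\inv$. Hence $h^0(D)=m=\chi_F$.

It follows that the general $D_c$ is normal. Every $D_c$ is reduced, because $h^0(D)<2^n$. So $\Theta$ is regular in codimension one. Write $\OO(\Theta)=\OO(D)\boxtimes\OO_C(\mathfrak d)$, where $\mathfrak d$ is base point free of degree $d$. Adjunction gives $c_1(a'_*\omega_{X'})=(d+g-1)D$. On the other hand, $\Psi(L)^\vee$ is a semihomogeneous bundle of rank $d+g-1$ with $\chi=1$, and it has the same first Chern class as $a_*\omega_X$. Pulling it back to $A'$ we get $|G|=(d+g-1)h^0(D)$, that is, $d=g-1$.

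Thus $g\ge3$ and $|G|\ge 4m$. This excludes the first case, where $|G|\le|K(D)|=4$, and the third, where $|G|\le 12$. In the second case $G=\Z_4^2$, $C$ is the Fermat quartic and $\mathfrak d$ is a pencil of degree $2$, which is absurd.
\end{proof}

Changing the origin of $A$ twists $L$ by an element of $\Pic^0(\hat A)$, so we may assume that $L$ is symmetric. Set $\E_0:=\Psi(L)$ and $\F_0:=\E_0^\vee$. The fibre of $\E_0$ at $y$ is $H^0(L\ot\Po_y\inv)$. By \cite{Mu}, $\phi_L^*\F_0=H^0(L)^\vee\ot L$, so the bundles $\F_0\ot Q$ and $\F_0\ot\F_0$ have no higher cohomology. The symmetry of $L$ gives an involutive isomorphism $j\colon(-1)^*\E_0\to\E_0$, which we use to identify these two bundles. A superscript ${}^-$ denotes pull-back by $-1$. In particular $X^-$ is the variety $X$ with the map $-a$.

\begin{lem}\label{parity}
Let $\gamma$ be an $\OO_A$-bilinear form on $\E_0$. Then:
\begin{itemize}
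\item[i)] $\gamma^-(e,e')=\gamma(e',e)$;
\item[ii)] let $b\colon\E_0\times\E_0\to\Omega^1_A$ be biadditive, $\OO_A$-linear in the first variable, and such that $b(e,\varphi e')=\varphi\, b(e,e')+\gamma(e,e')\,d\varphi$. Then
$$b(e,e')+b^-(e',e)=d\,\gamma(e,e').$$
\end{itemize}
\end{lem}
\begin{proof}
A functional $\lambda$ on $H^0(L^2)$ defines a bilinear form by
$$\gamma_y(e,e')=\lambda\big(e\cdot(-1)^*e'\big),\qquad e,e'\in H^0(L\ot\Po_y\inv).$$
As $y$ varies, these products span $H^0(L^2)$ (cf. \cite{LB}, Lemma 7.3.3). So $\lambda\mapsto\gamma$ is injective. It is bijective, since $h^0(\F_0\ot\F_0)=2^nh^0(L)=h^0(L^2)$. Statement i) is now the commutativity of the product of sections.

By i), the difference $\kappa(e,e'):=d\gamma(e,e')-b(e,e')-b^-(e',e)$ is $\OO_A$-bilinear and satisfies $\kappa^-(e,e')=\kappa(e',e)$. Write $\kappa=\sum\kappa_iv_i$, where the $v_i$ are a basis of $V$. Since $v_i^-=-v_i$, statement i) applied to the $\kappa_i$ gives $\kappa^-(e,e')=-\kappa(e',e)$. Hence $\kappa=0$.
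\end{proof}

If $Z=\{P\}$, evaluation at $P$ gives a triangle and a dual exact sequence
$$\E^\bullet\to\E_0\xrightarrow{\ \ep\ }P\inv,\qquad 0\to P\to\F_0\to\F\to0.$$
So $\E=\ker\ep$ and $\E^-=\ker\ep^-$, where $\ep^-$ is the evaluation at $P\inv$. The connecting map of the triangle is a nonzero class in $H^1(X,P)$. We write it as $[\bar\tau]$, with $\tau$ a twisted form. If $Z=\emptyset$, then $\E=\E_0$ and we set $\ep=0$.

\begin{prop}\label{identity}
For every $s\in H^0(\omega_X)$, the form $\Tr(xx's/\rho)$ on $\E$ extends to a bilinear form $\gamma_s$ on $\E_0$. One can choose $\gamma:=\gamma_\rho$ so that, for local sections $x$ of $\V$ and $x'$ of $\V^-$,
\begin{equation}\label{key}
d\,\gamma(x,x')=\ep(x')\Tr(x\beta)+\ep^-(x)\Tr(x'\beta^-).
\end{equation}
Here $\beta=0$ if $Z=\emptyset$. Otherwise $\beta$ is a closed rational $P$-valued $1$-form of trace zero, whose de Rham class on a Zariski open subset of $X$ is $\pm[\bar\tau]$.
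\end{prop}
\begin{proof}
We treat the case $Z=\{P\}$. For $Z=\emptyset$ one omits all the terms containing $\ep$.

On a good Stein covering $\{X_i\}$, represent the closed form $\bar\tau$ by a cocycle $c_{ij}$ of flat sections of $P$. Let $0\to\OO_X\to\mathcal U\to P\inv\to0$ be the corresponding extension. By the definition of $\tau$, the tautological map $La^*\E^\bullet\to\OO_X$ extends to a morphism of triangles. This gives a map $a^*\E_0\to\mathcal U$ lifting $\ep$. In other words, a local section $e$ of $\E_0$ determines $\OO_A$-linearly holomorphic functions $e_i$ on the $X_i$, with $e_j-e_i=c_{ij}\ep(e)$, and $e_i=e$ if $e\in\E$.

The class $s\wedge\bar\tau\in H^1(\omega_X\ot P)$ vanishes. Indeed, by Proposition \ref{transform}, the dual space $H^{n-1}(X,P\inv)$ is zero if $P^2\neq\OO_X$, and it consists of multiples of $\bar\tau$ if $P^2=\OO_X$. So there are holomorphic $P$-valued $n$-forms $u_i$ with $u_i-u_j=c_{ij}s$. The forms
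$$M_s(e):=e_is+\ep(e)u_i$$
glue to a map $\E_0\to a_*\omega_X$. Its projection to $\F$ lifts to $\F_0$, because $H^1(\F_0\ot P)=0$. This gives $\gamma_s$, with $\gamma_s(x,e)=\Tr(xM_s(e)/\rho)$ for $x\in\E$.

Now take $s=\rho$. The forms $d(u_i/\rho)$ glue to a closed rational form $\beta$, whose class off the ramification divisor is $\pm[\bar\tau]$. Set
$$N(e):=d\big(M_\rho(e)/\rho\big)-\ep(e)\beta=de_i+(u_i/\rho)\,d\ep(e).$$
For a constant vector field $\xi$, the $n$-form
$$N(e)(\xi)\,\rho=de_i\wedge(\xi\lrcorner\rho)+\xi(\ep(e))\,u_i$$
is holomorphic. So $N$ induces a differential operator $\E_0\to\F\ot\Omega^1_A$ with symbol $M_\rho$. Its local lifts to $\F_0\ot\Omega^1_A$ with symbol $\gamma$ form a torsor under $\F_0\ot P\ot\Omega^1_A$, hence a global lift exists. This is an operator $b$ as in Lemma \ref{parity}, ii), with $b(x,e)=\Tr(xN(e))$ for $x\in\E$.

If $x$ and $x'$ are locally constant on $X$ and $X^-$ respectively, then
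\begin{align*}
b(x,x')&=d\gamma(x,x')-\ep(x')\Tr(x\beta),\\
b^-(x',x)&=d\gamma^-(x',x)-\ep^-(x)\Tr(x'\beta^-).
\end{align*}
Adding and using Lemma \ref{parity} we get \eqref{key}. Finally we replace $\beta$ by $\beta-\frac1d\Tr\beta$. This does not affect \eqref{key}. Nor does it affect the class of $\beta$ over the \'etale locus, since $\Tr\tau\in H^0(\Omega^1_A\ot P\inv)=0$.
\end{proof}

\begin{prop}\label{involution}
If $Z=\emptyset$ or $P^2=\OO_X$, then $-1$ lifts to a birational involution of $X$.
\end{prop}
\begin{proof}
Here $\E^-=\E$, so the right hand side of \eqref{key} vanishes. On $\E$ the form $\gamma$ is the trace form, which is flat and generically nondegenerate. Hence $\V^-=\V$. By Lemma \ref{parity}, i), the trace forms of $X$ and $X^-$ coincide as well.

It remains to compare the flat cubic forms $T(x,x',x''):=\Tr(xx'x'')$ and $T^-$. Since $\OO_X\notin Z$, evaluation at the origin of $\hat A$ defines a nonzero section $s\in H^0(\F)$. The function $f:=s/\rho$ is a rational section of $\E$ with $f^-=\pm f$. Replacing $j$ by $-j$ if necessary, we have $f^-=f$. The restriction of $\gamma_s$ to $\E$ is the symmetric form $T(\cdot,\cdot,f)$, so Lemma \ref{parity}, i) gives
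$$T^-(\cdot,\cdot,f)=T(\cdot,\cdot,f).$$
Thus the flat map $\V\to S^2\V^\vee$ defined by $T-T^-$ is not injective. As $\V$ is irreducible, $T=T^-$.

The trace form and $T$ determine the multiplication of $\OO_A\oplus\E$. Therefore $j$ induces an involution of $\C(X)$ extending $(-1)^*$.
\end{proof}

For the remaining case we need a fact about complete linear systems.

\begin{lem}\label{theta}
Let $L$ be an ample line bundle on a simple abelian variety $B$ of dimension $\ge3$, with $h:=h^0(L)\ge2$. Assume that the image of the associated map $\theta\colon B\dashrightarrow\PP^{h-1}$ has dimension $\le2$. Then $h\le 3$, $\theta$ is dominant, and every prime divisor of $\PP^{h-1}$ is dominated by a divisor of $B$. For every cyclic isogeny $\pi\colon B'\to B$, the general fibre of $\theta\circ\pi$ is irreducible.
\end{lem}
\begin{proof}
The system $|L|$ has base points, so its members are integral by (S2). If the image is a curve, it is therefore a line. The Stein factorization of $\theta\circ\pi$ is then a rational curve, by (S1). It is unramified over $\PP^1$ because the members of $\pi^*|L|$ are reduced. This settles the case of a curve.

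Assume that the image is a surface. Let $S$ be a smooth model of the Stein factorization of $\theta\circ\pi$ and let $H$ be the pull-back to $S$ of a general hyperplane. By (S1), $q(S)=0$. We claim that $H$ is a rational curve.

Let $\M\subset\Omega^2_B$ be the saturated line bundle spanned by the $2$-forms pulled back from the image. It is invariant under $K(L)$, so it descends to a line bundle $\bar\M\subset\Omega^2_{B/K(L)}$. The bundle $\bar\M\inv$ has sections. It is nontrivial, since otherwise the fibres of $\theta$ would be linear. So it is ample, and $\chi(\M\inv)\ge|K(L)|=h^2$. If $H$ had positive genus, then $H^0(K_S+H)\ne0$ and $\pi^*(L\ot\M)$ would be effective, hence nef. This would give $h=\chi(L)\ge\chi(\M\inv)\ge h^2$, which proves the claim.

Take first $\pi=\mathrm{id}$. Then $h=h^0(S,H)=H^2+2$, and $S$ maps birationally onto a surface of minimal degree. If $H^2\ge2$, this is a scroll, a cone or the Veronese surface. In each case some hyperplane section contains two curves that move in covering families, and it gives a reducible member of $|L|$. So $h=3$ and $S\to\PP^2$ is birational. No divisor of $B$ is contracted to a point, since it would be a common component of two members of $|L|$. So every plane curve is dominated by a divisor.

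For general $\pi$, the map $S\to\PP^2$ is birationally a cyclic cover. As $H$ is rational, this cover is either trivial or branched on a $K(L)$-invariant curve of degree $2$. The Heisenberg group of level $3$ has no invariant conic, so the cover is trivial.
\end{proof}

\begin{prop}\label{degree}
If $Z=\{P\}$ and $P^2\ne\OO_X$, then $d=h^0(L)\le3$.
\end{prop}
\begin{proof}
Write $\ep^-(x)=\Tr(xf)$ for $x\in\E$, where $f$ is a rational section of $P$ on $X$ of trace zero. If $f$ were zero, the map $P\inv\to\F_0$ dual to $\ep^-$ would factor through $P$, which is impossible. Since $P$ is nontrivial on $X$, we also have $df\ne0$.

Let $W$ be a smooth variety, generically finite over $A$, on which $P$ is trivial and over which $X$ and $X^-$ split generically. The sheets of $X$ give $f_i,\beta_i,\tau_i$ on $W$, and those of $X^-$ give $f^-_k,\beta^-_k$. All of these have trace zero, so differentiating \eqref{key} yields
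\begin{equation}\label{cartan}
df^-_k\wedge\beta_i+df_i\wedge\beta^-_k=0\qquad\text{for all }i,k.
\end{equation}
Let $r$ be the generic rank of the map defined by all the $f_i$ and $f^-_k$. We may assume that this map is a morphism. Let $\Lambda$ be a component of a general fibre. The group $H^1(\Lambda,\C)$ injects into the cohomology of any Zariski open subset. Therefore:
\begin{equation}\label{periods}
\textstyle\text{if }\sum c_i\beta_i|_\Lambda=0\text{ with }c_i\in\C,\text{ then }\sum\bar c_i\tau_i|_\Lambda=0.
\end{equation}
We claim that the $\tau_i$ span a space of dimension $\le 2$ at a general point.

Suppose that $r=1$, and write $df_i=a_i\,dt$, where $t$ is a function on the base curve and the $a_i$ are nonzero constants on $\Lambda$. By \eqref{cartan}, $a_1\beta_i-a_i\beta_1$ vanishes on $\Lambda$. By \eqref{periods}, every $\tau_i$ lies in the span of $\tau_1$ and $dt$.

Suppose that $r\ge2$. Then $df_i\wedge df^-_k\ne0$ for some $i,k$. We show first that $df\wedge\beta\ne0$. Otherwise $\beta=\lambda\,df$ with $d\lambda\wedge df=0$, and \eqref{cartan} gives $\lambda_i=\lambda^-_k$. The differential of this function is proportional to both $df_i$ and $df^-_k$. So $\lambda$ is constant and $\beta$ is exact, contradicting $[\bar\tau]\ne0$. Now, wedging \eqref{cartan} with $df_i$ and with $\beta_i$, we see that the planes $\langle df_i,\beta_i\rangle$ and $\langle df^-_k,\beta^-_k\rangle$ coincide for all $i,k$. Hence $r=2$, and this plane is the conormal space of $\Lambda$. By \eqref{periods} it contains all the $\tau_i$. The claim is proven.

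By Proposition \ref{transform}, iii), the forms $\sigma_\xi:=\tau\wedge(\xi\lrcorner\rho)=\tau(\xi)\rho$, for $\xi$ a constant vector field, fill up the space
$$H^0(\F\ot P\inv)=\Hom(\E^\bullet,P\inv)=\Hom(L\ot\m_P,\C_P).$$
On the general fibre $\E_y=H^0(L\ot\Po_y\inv\ot\m_P)$, the elements of this space act as the first derivatives at $P$. By the claim, these derivatives span a space of dimension $\le2$. Since $L\ot\Po_y\inv$ is a general translate of $L$, the map defined by $|L|$ has generic rank $\le2$. We conclude by Lemma \ref{theta} and Proposition \ref{transform}, i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Propositions \ref{transform}, \ref{reduced} and \ref{onepoint}, and case i) is Proposition \ref{involution}.

Assume that $P^2\ne\OO_X$. Then $V^1(X)$ is not symmetric, so $-1$ does not lift to $X$. The cyclic cover of $X$ defined by $P$ has irregularity $n+1$. On this cover $\tau$ is therefore the pull-back of a form on an elliptic curve, on which the Galois group acts. So $P$ has order $3$, $4$ or $6$. By Proposition \ref{degree}, $d=h^0(L)\le3$.

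Assume finally that $A$ has Picard number one. Let $\theta\colon\hat A\dashrightarrow\PP^{d-1}$ be the map defined by $\phi_L^*(P\to\F_0)$. It is given by the complete linear system of a translate of $L$. Off the base locus, the Euler sequence gives
$$\phi_L^*(\F\ot P\inv)=\theta^*T_{\PP^{d-1}}.$$
Under this identification, the derivative at $P$ in the direction $w\in H^1(\OO_A)$ corresponds to $d\theta(w)$, up to a constant.

This derivative is also equal to $\sigma_\xi$ for some $\xi$. It is a limit of sections of $\omega_X\ot Q\inv$ as $Q$ tends to $P$ in the direction $w$, so $\sigma_\xi\wedge w=0$ in cohomology. Pairing with $\bar\tau\wedge H^{n-2}(\OO_A)$ shows that $w$ is proportional to $\xi\lrcorner\, a_*[\tau\wedge\bar\tau]$. The class $a_*[\tau\wedge\bar\tau]$ is a nonzero multiple of the class of the image of a fibre of the elliptic pencil, hence of $c_1(\F_0)$. It follows that $w\mapsto\xi$ is a scalar multiple of $d\phi_L$.

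Let $B'\to\hat A$ be the cyclic cover that trivializes $\phi_L^*P$. Over $B'$, the $i$-th sheet of $X$ defines a local linear form $s\mapsto (s/\rho)_i$ on $\theta^*T_{\PP^{d-1}}$. We have just seen that its composition with $d\theta$ is $\tau_i$, up to a constant. Since $\tau_i$ is closed, these linear forms are locally pulled back from $\PP^{d-1}$.

In codimension one, the cover $a$ is defined by a section $c$ of $S^d\F\ot(\det\F)^{2-d}$. For $d=2$ it is the equation of the branch divisor, and for $d=3$ it is Miranda's cubic \cite{Mi}. This section depends only on the linear forms above, so it is constant along the fibres of $\theta$. By Lemma \ref{theta} it descends to a regular section of $T_{\PP^1}^2$ or of $S^3T_{\PP^2}(-3)$, that is, to a binary quartic or to a ternary cubic.

The Galois group of $B'\to A$ acts on this form through $K(L)$. The form is an eigenvector, with character $P^{\pm2}$ if $d=2$ and $P^{\pm1}$ if $d=3$, and these characters are nontrivial. Each nontrivial character of $K(L)$ occurs exactly once in the space of such forms, and the normalizer of $K(L)$ in $PGL_d$ permutes the nontrivial characters transitively. In suitable coordinates we thus have
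$$c=(t^4-1)\,\partial_t^2\qquad\text{or}\qquad c=x_0^2x_1+x_1^2x_2+x_2^2x_0.$$
In the first case $\tau^2$ is a multiple of $dt^2/(t^4-1)$, and $X$ is birational to a variety of Example 1. In the second case $\phi_L^*P$ is trivial, and the sheets over a general point of $\hat A$ correspond equivariantly to the points of the cubic on the line $\sum x_i\theta_i=0$. So $X$ is birational to a variety of Example 2.
\end{proof}

\end{document}
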